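# The General Solution of the Form-Factor Equations in the Repulsive Sine-Gordon Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** All solutions of the sine-Gordon form-factor equations with uniformly bounded growth are found, for every repulsive coupling, topological charge and real locality index. They are integrals of free field type, or limits of such integrals. The solutions of given growth form a finite-dimensional space with the character of a free Dirac fermion.

## 1. Introduction

In a massive integrable model the matrix elements of a local operator are constrained by functional equations whose only input is the two-particle S-matrix [2–4]. To describe the local operators in this language, one has to produce solutions and then show that none has been missed.

For the sine-Gordon model the first task is well understood. Smirnov found integral formulas for the basic fields [4]. Lukyanov [1] represented form-factors as traces of bosonized Zamolodchikov–Faddeev operators and obtained an infinite family of neutral solutions at irrational coupling. Exponential and soliton-creating fields were treated in [5,6], and a Bethe ansatz form of the integrals was developed in [7,8].

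The second task was raised in [1] for the SU(2) Thirring model, where the traces were expected to exhaust the solutions. The counting of local fields began with scalar S-matrices [9]. For the sine-Gordon model it was taken up by Smirnov [10], who compared it with free fermions, and continued in [11,12]. The Thirring model was studied in [13]. These works count polynomials inserted under a given integral. Jimbo, Miwa and Takeyama [14] state two assumptions on which such a count rests: that every solution is an integral of this kind, and that every solution without poles extends to all higher particle numbers. The completeness and determinant theorems of [15,16] concern a fixed number of particles and periodic coefficients, and do not decide these questions.

Here both statements are proved for the unrestricted sine-Gordon equations, with limits of integrals admitted at exceptional values of the locality index. The new ingredient is an upper bound on the number of solutions that uses no integral formula. It rests on the observation that a suitably normalized solution without poles has a plurisubharmonic norm.

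Sec. 2 fixes the notation, and Sec. 3 states the result. The upper bound is proved in Sec. 4. Secs. 5 and 6 construct enough integrals to attain it, and Sec. 7 completes the proof. Two calculations are placed in the Appendices. The main results are the Theorem of Sec. 3 and Propositions 1–3.

## 2. Preliminaries

### 2.1. Scattering theory

We use the coupling $\xi$ of [1], assume $1<\xi<\infty$, and put

$$s=\frac{\xi+1}{2\xi},\qquad r=1-s>0,\qquad [x]=\sinh\frac x\xi,\qquad h=\frac{i\pi}2 .$$

The following facts about special functions are standard [1,4,14]. The function

$$G(\beta)=\sinh\frac\beta2\,\exp\int_0^\infty\frac{dt}t\,\frac{\sinh^2 t(1-i\beta/\pi)}{\sinh2t\,\cosh t}\,\frac{\sinh t(\xi-1)}{\sinh t\xi}$$

is meromorphic and obeys $G(-2\pi i-\beta)=G(\beta)$. In the strip $-3\pi<\operatorname{Im}\beta<\pi$ it is holomorphic, and its only zeros there are simple ones at $0$ and $-2\pi i$. In every horizontal strip, $G(\beta)\sim \mathrm{const}_\pm\, e^{\pm s\beta/2}$ as $\operatorname{Re}\beta\to\pm\infty$.

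Let $S(\beta)=G(-\beta)/G(\beta)$. The S-matrix [2], composed with the permutation, acts on the basis $v_{\epsilon\eta}$ of $\mathbb C^2\otimes\mathbb C^2$ by

$$\check S(\beta)v_{\pm\pm}=S(\beta)v_{\pm\pm},\qquad \check S(\beta)v_{\pm\mp}=S(\beta)\frac{[\beta]v_{\mp\pm}+[i\pi]v_{\pm\mp}}{[i\pi-\beta]} .$$

It is unitary for real $\beta$, and $\check S(0)=-1$. Moreover

$$\check S(\beta)v_{\epsilon\eta}\to e^{\mp i\pi s\epsilon\eta}v_{\eta\epsilon},\qquad \operatorname{Re}\beta\to\pm\infty. \tag{2.1}$$

The even function $\varphi(x)=1/\big(G(x-h)G(x-3h)\big)$ satisfies

$$\varphi(x+h)\varphi(x-h)=\frac{c}{[x]\sinh x},\qquad \psi(x):=\frac{\varphi(x+i\pi)}{[x-h]}=-\frac{\varphi(x-i\pi)}{[x+h]}, \tag{2.2}$$

with a constant $c\ne0$. Both $\varphi$ and $\psi$ are $O(e^{-s|\operatorname{Re}x|})$ at infinity in horizontal strips.

Put $\Gamma=2\mathbb Z_{\ge0}+\xi\mathbb Z_{\ge0}$. The poles of $\varphi$ lie in the *ascending* series $h+i\pi\Gamma$ and the *descending* series $-h-i\pi\Gamma$. For $\psi$ the ascending series is $-h+i\pi\Gamma$ and the descending one is $h-i\pi\Gamma$. The first pole of each series is simple.

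### 2.2. Form-factors

Fix a charge $Q\in\mathbb Z$ and a locality index $\omega$. A *solution* is a sequence of meromorphic functions $F_n:\mathbb C^n\to(\mathbb C^2)^{\otimes n}$, $n=|Q|,|Q|+2,\dots$, whose components vanish unless $\sum\epsilon_j=Q$, and which obey the axioms below. We set $F_n=0$ for $n<|Q|$ and write

$$\mathcal D_n=\{\operatorname{Im}\beta_1\le\dots\le\operatorname{Im}\beta_n\le\operatorname{Im}\beta_1+2\pi\},\qquad (\tau F)_{\epsilon_1\dots\epsilon_n}=e^{2\pi i\omega\epsilon_n}F_{\epsilon_n\epsilon_1\dots\epsilon_{n-1}} .$$

**A1.** The product $F_n\prod_{j<k}\cosh\frac{\beta_j-\beta_k}2$ is holomorphic at every point of $\mathcal D_n$. It is bounded there by $C_n\exp(C_n\sum|\operatorname{Re}\beta_j|)$ when $0\le\operatorname{Im}\beta_1\le2\pi$.

**A2.** $F_n(\dots\beta_{j+1},\beta_j\dots)=\check S_j(\beta_j-\beta_{j+1})F_n(\dots\beta_j,\beta_{j+1}\dots)$, where $\check S_j$ acts on the factors $j,j+1$.

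**A3.** $F_n(\beta_1,\dots,\beta_n+2\pi i)=\tau F_n(\beta_n,\beta_1,\dots,\beta_{n-1})$.

**A4.** With $\Omega=v_{+-}+v_{-+}$ and $\beta_{n-1}=\beta$,

$$i\operatorname*{Res}_{\beta_n=\beta+i\pi}F_n=F_{n-2}\otimes\Omega-\tau\,\check S_{n-1}(\beta-\beta_{n-2})\cdots\check S_2(\beta-\beta_1)\,(\Omega\otimes F_{n-2}).$$

These are Smirnov's axioms with the charge-dependent phase used in [8,12]. The cases $\omega=0,\frac12$ are those of [1]. A solution has *spin* $\sigma$ if a common shift of the rapidities by $t$ multiplies it by $e^{\sigma t}$.

A solution has *type* $(a,b)$ if, for every $n$ and all distinct real $\beta_1,\dots,\beta_{n-1}$,

$$\limsup_{t\to+\infty}\frac{\log\|F_n(\beta_1,\dots,\beta_{n-1},t)\|}t\le a,\qquad \limsup_{t\to+\infty}\frac{\log\|F_n(\beta_1,\dots,\beta_{n-1},-t)\|}t\le b .$$

So the form-factors grow at most like a fixed power of the momentum. The space of these solutions is denoted by $\mathcal T(a,b)$.

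A single function $F_n$ that satisfies A1–A3 and is holomorphic on $\mathcal D_n$ is called *minimal*. The minimal functions of type $(a,b)$ form a space $\mathcal M_n(a,b)$. The first non-zero member of a solution is minimal, because A4 removes one pole and A2 then removes the others.

## 3. Principal Theorem

For $\epsilon=\pm$ put $\rho_\epsilon=\frac r2(\epsilon Q-1)$, $n_\epsilon=(n+\epsilon Q)/2$, and

$$I_\epsilon=\Big\{\nu\in\epsilon\omega+\tfrac{Q-1}2+\mathbb Z:\ -b-\rho_\epsilon\le\nu\le a+\rho_\epsilon\Big\},\qquad N_\epsilon=\#I_\epsilon . \tag{3.1}$$

**Theorem.** *Let $1<\xi<\infty$, $\omega\in\mathbb R$, $Q\in\mathbb Z$ and $a,b\ge r(|Q|+1)/2$.*

1. *The space $\mathcal T(a,b)$ has dimension $\binom{N_++N_-}{N_-+Q}$. It has a basis of solutions of definite spin, and the sum of $q^{\rm spin}$ over this basis is the coefficient of $z^Q$ in*
$$\prod_{\nu\in I_+}(1+zq^\nu)\prod_{\nu\in I_-}(1+z^{-1}q^\nu).$$

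2. *For $Q\ge0$, every element of $\mathcal T(a,b)$ is the limit as $\zeta\to0$ of a finite linear combination of the integrals (5.5) with index $\omega+\zeta$. The coefficients are Laurent polynomials in $\zeta$. For given $\xi$ and $Q$, no limit is needed unless $\omega$ belongs to a countable set.*

3. *The space $\mathcal M_n(a,b)$ has dimension $\binom{N_+}{n_+}\binom{N_-}{n_-}$. Each of its non-zero elements is the first non-zero member of a solution in $\mathcal T(a,b)$.*

Negative charges reduce to positive ones by reversing all indices, which changes the signs of $Q$ and $\omega$.

The Theorem also describes solutions whose growth depends on $n$. By Proposition 2 below, every minimal function has some finite type. Using part 3 we can therefore subtract the members of a solution one at a time. Thus *every* solution of A1–A4 with real $\omega$ is a series of the solutions in part 2, in which only finitely many terms contribute to each $F_n$.

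Two examples with $Q=0$ may be useful.

- For $|\omega|<\frac12$ and $a=b=r/2$, both sets (3.1) are empty. The solution is unique up to a factor. It is the trace without insertions, that is, the exponential field of [5].
- For $\omega=0$ and $a=b=(1+r)/2$, we have $I_\pm=\{-\frac12,\frac12\}$. There are exactly six independent solutions, four of spin $0$ and one each of spin $\pm1$. This is the count expected for $1$, the cosine and sine of the field $\phi$, $\partial\phi\,\bar\partial\phi$, $\partial\phi$ and $\bar\partial\phi$.

## 4. Minimal solutions

In this section $\omega$ is real, $a$ and $b$ are arbitrary, and $F\ne0$ is a minimal function of $n\ge1$ variables.

### 4.1. A convexity property

Put

$$K(\beta)=\frac{G(\beta)}{\cosh\frac{\beta+i\pi}{2\xi}},\qquad \Phi=\frac F{\prod_{j<k}K(\beta_j-\beta_k)} .$$

Then $K(-2\pi i-\beta)=K(\beta)$ and $K\sim\mathrm{const}_\pm\,e^{\pm r\beta/2}$. In $-2\pi\le\operatorname{Im}\beta\le0$ the function $K$ is regular, with simple zeros at $0$ and $-2\pi i$ only.

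Since $\check S(0)=-1$, the function $F$ vanishes at $\beta_j=\beta_{j+1}$. By A2 and A3 it vanishes on all the hyperplanes $\beta_k-\beta_j=0,2\pi i$ with $j<k$. Hence $\Phi$ is holomorphic on $\mathcal D_n$.

The function $\Phi$ obeys A3, and it obeys A2 with $\check R(\beta)=\check S(\beta)K(\beta)/K(-\beta)$ in place of $\check S$. On the orthogonal vectors $v_{+-}-v_{-+}$, $v_{\pm\pm}$ and $v_{+-}+v_{-+}$, the eigenvalues of $\check R$ are respectively

$$1,\qquad \frac{\cosh\frac{i\pi-\beta}{2\xi}}{\cosh\frac{i\pi+\beta}{2\xi}},\qquad \frac{\tanh\frac{i\pi+\beta}{2\xi}}{\tanh\frac{i\pi-\beta}{2\xi}} . \tag{4.1}$$

Let $\beta=x-iy$ with $0\le y\le\pi$. We have $2|\cosh\frac{i\pi\mp\beta}{2\xi}|^2=\cosh\frac x\xi+\cos\frac{\pi\pm y}\xi$, and the same formula holds for $\sinh$ with the sign of the cosine reversed. Since $\xi>1$, $\cos\frac{\pi+y}\xi\le\cos\frac{\pi-y}\xi$. Therefore

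$$\|\check R(\beta)\|\le1\qquad\text{for }-\pi\le\operatorname{Im}\beta\le0. \tag{4.2}$$

Any point of $\mathbb C^n$ can be brought into $\mathcal D_n$ by permutations and shifts by $2\pi i$. Let $u$ be the function that is invariant under these operations and equals $\log\|\Phi\|$ on $\mathcal D_n$. It is well defined, because $\tau$ is unitary and so is $\check R$ on the real line.

**Proposition 1.** *The function $u$ is plurisubharmonic on $\mathbb C^n$. The function $M(x)=\max_{y\in\mathbb R^n}u(x+iy)$ is symmetric and convex, and grows at most linearly.*

*Proof.* Take $\beta^0\in\mathcal D_n$. After a cyclic rotation we may assume $\operatorname{Im}\beta^0_n<\operatorname{Im}\beta^0_1+2\pi$. Let $W$ be the group of permutations that fix $\operatorname{Im}\beta^0$.

For $\beta$ near $\beta^0$, one of the points $w\beta$, $w\in W$, lies in $\mathcal D_n$. The others are reached from it by exchanges of neighbours, each of which moves a variable to the right of one with larger or equal imaginary part. By (4.2) no such exchange increases $\|\Phi\|$. Near $\beta^0$ we therefore have

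$$u(\beta)=\max_{w\in W}\log\|\Phi(w\beta)\|,$$

which is plurisubharmonic. Convexity of $M$ follows from the three circles theorem.

Axiom A1 bounds $M(x)$ linearly when all $|x_j-x_k|\ge1$. Every point is the midpoint of two such points at a bounded distance from it, so convexity extends the bound to all $x$. ∎

Let $\mu^\uparrow\ge\mu^\downarrow$ be the asymptotic slopes of $M$ in one variable at $+\infty$ and $-\infty$. By convexity and symmetry they depend neither on the variable chosen nor on the values of the others. If $\mathbf e_j$ is a coordinate vector and $t\ge0$, then

$$M(x+t\mathbf e_j)\le M(x)+\mu^\uparrow t,\qquad M(x-t\mathbf e_j)\le M(x)-\mu^\downarrow t. \tag{4.3}$$

Put $\lambda^\uparrow=\mu^\uparrow+r(n-1)/2$ and $\lambda^\downarrow=\mu^\downarrow-r(n-1)/2$, so that

$$\lambda^\uparrow-\lambda^\downarrow\ge r(n-1). \tag{4.4}$$

### 4.2. Leading coefficients

Write $\beta'=(\beta_1,\dots,\beta_{n-1})$.

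**Proposition 2.** *The limit $F'(\beta')=\lim_{z\to+\infty}e^{-\lambda^\uparrow z}F(\beta',z)$ exists and is not identically zero. The same holds at $-\infty$ with $\lambda^\downarrow$. Thus $F$ has type $(a,b)$ exactly when $\lambda^\uparrow\le a$ and $\lambda^\downarrow\ge-b$.*

*Let $F'_\epsilon$ be the part of $F'$ with last index $\epsilon$, and suppose $F'_\epsilon\ne0$. Then:*

1. *$\lambda^\uparrow+\rho_\epsilon\in\epsilon\omega+\frac{Q-1}2+\mathbb Z$.*
2. *$F'_\epsilon$ is minimal, with charge $Q-\epsilon$ and index $\omega-s\epsilon/2$. If $n\ge2$, then $\lambda^\uparrow(F'_\epsilon)\le\lambda^\uparrow-r$ and $\lambda^\downarrow(F'_\epsilon)\ge\lambda^\downarrow$.*
3. *If $n\ge2$ and $F'_{-\epsilon}=0$, the first of these inequalities is strict.*

*Proof.* Write $\mu=\mu^\uparrow$. By A2 and A3,

$$\Phi(\beta',z+2\pi i)=\tau\check R_1(\beta_1-z)\cdots\check R_{n-1}(\beta_{n-1}-z)\,\Phi(\beta',z). \tag{4.5}$$

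By (2.1) and (4.1), the matrix converges exponentially as $\operatorname{Re}z\to+\infty$. Its limit is diagonal, with entries

$$\exp 2\pi i\Big\{\epsilon\omega+\frac s2(\epsilon Q-1)-\frac r2(n-1)\Big\},\qquad \epsilon=\epsilon_n .$$

The matrix $\check R$ and its inverse are bounded near the real axis, and also at large real part. So (4.3) gives $\|\Phi(\beta',z)\|\le Ce^{\mu\operatorname{Re}z}$ in every horizontal half-strip with $\operatorname{Re}z$ large, locally uniformly for $\beta'$ near $\mathcal D_{n-1}$.

The Lemma of Appendix 1 now shows that $e^{-\mu z}\Phi$ converges at an exponential rate to a holomorphic function $\Phi'(\beta')$. If $\Phi'$ vanished identically, the slope of $M$ would be less than $\mu$. So $\Phi'\ne0$, and the eigenvalue condition of the Lemma gives statement 1. The argument at $-\infty$ is the same.

The asymptotics of $K$ give

$$F'=\mathrm{const}\cdot e^{-r\sum_{j<n}\beta_j/2}\,\Phi'\prod_{j<k<n}K(\beta_j-\beta_k).$$

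Axiom A2 passes to the limit. To obtain A3, first exchange $\beta_{n-1}+2\pi i$ with $z$. By (2.1) this gives the factor $e^{-i\pi s\epsilon\epsilon_{n-1}}$, and hence the new index. These two equations continue $F'$ meromorphically.

By (4.3), the convex function belonging to $F'_\epsilon$ is at most $M(x',0)-\frac r2\sum x_j+C$. This yields A1. It also shows that the two slopes for $F'_\epsilon$ lie between $\mu^\downarrow-r/2$ and $\mu^\uparrow-r/2$, which proves statement 2.

For statement 3, suppose that equality holds. Apply the first assertion of the Proposition to $F'_\epsilon$. For some real $\beta''=(\beta_1,\dots,\beta_{n-2})$ the limit

$$v=\lim_{t\to+\infty}e^{-\mu t}\Phi'(\beta'',t)$$

is then non-zero, and all its components have last index $\epsilon$. Consider

$$H_t(y_1,y_2)=e^{-\mu(2t+y_1+y_2)}\,\Phi(\beta'',t+y_1,t+y_2).$$

By (4.3), a subsequence converges locally uniformly near $\mathcal D_2$ to a function $H$ that is bounded on $\mathcal D_2$. This function obeys A2 with $\check R$. It obeys A3 with a diagonal unitary matrix in place of the phase.

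The proof of Proposition 1 applies to $H$. So $\log\|H\|$ extends to a plurisubharmonic function on $\mathbb C^2$ that is bounded above, and is therefore constant. A holomorphic vector function of constant norm is constant. Then A2 gives $\check R(y)H=H$ for all $y$. By (4.1), $H$ is antisymmetric in its last two indices.

On the other hand, the Lemma applies to $y\mapsto H_t(0,y)$ with constants independent of $t$, so

$$\|H_t(0,y)-e^{-\mu t}\Phi'(\beta'',t)\|\le Ce^{-\delta y}.$$

Letting $t\to\infty$ and then $y\to\infty$ gives $H=v$. But a non-zero antisymmetric vector has components with both values of the last index. This contradiction proves statement 3. ∎

### 4.3. The upper bound

**Proposition 3.** *For all real $a,b,\omega$, we have $\dim\mathcal M_n(a,b)\le\binom{N_+}{n_+}\binom{N_-}{n_-}$.*

*Proof.* We use induction on $n$, for all $Q,\omega,a,b$ at once. The case $n=0$ is trivial.

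Order the disjoint union $I_+\sqcup I_-$ by the height $\nu-\rho_\epsilon$ of $\nu\in I_\epsilon$. At equal heights, place the element of $I_+$ higher.

For $F\ne0$, let $\epsilon=+$ if $F'_+\ne0$, and $\epsilon=-$ otherwise. Call $\nu=\lambda^\uparrow+\rho_\epsilon$ the *head* of $F$. It belongs to $I_\epsilon$. The congruence and the upper inequality in (3.1) follow from Proposition 2. The lower inequality follows from (4.4), because $n_\epsilon\ge1$ implies $2\rho_\epsilon\ge-r(n-1)$.

The heads filter $\mathcal M_n(a,b)$. Fix a head in $I_\epsilon$ of height $\lambda$. The map $F\mapsto F'_\epsilon$ embeds the corresponding quotient into the space of $(n-1)$-particle minimal functions of type $(a',b)$, with charge $Q-\epsilon$ and index $\omega-s\epsilon/2$. For $\epsilon=+$ we take $a'=\lambda-r$. For $\epsilon=-$ we may take $a'<\lambda-r$, by statement 3 and the discreteness of the exponents.

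Let $I'_\eta$ be the sets (3.1) for this smaller problem. Its parameters are $\rho'_\eta=\rho_\eta-r\epsilon\eta/2$. Substitution shows that $\nu'\mapsto\nu'-r\epsilon\eta/2$ sends $I'_\eta$ into $I_\eta$, and that the images have height at most $a'-r\epsilon\eta$. For both signs $\eta$, the images lie strictly below the head.

By induction, the dimension of the quotient is at most the number of pairs $E_\pm\subset I_\pm$, with $\#E_\pm=n_\pm$, whose highest element is the given head. Summing over the heads proves the claim. ∎

Now filter $\mathcal T(a,b)$ by the first non-zero member. This gives

$$\dim\mathcal T(a,b)\le\sum_n\dim\mathcal M_n(a,b)\le\sum_n\binom{N_+}{n_+}\binom{N_-}{n_-}=\binom{N_++N_-}{N_-+Q}. \tag{4.6}$$

## 5. Integral representation

From now on $Q\ge0$, $n=Q+2l$, and $a,b$ are as in the Theorem. We assume $N_+\ge Q$, since otherwise (4.6) is zero.

### 5.1. Cycles

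In the class $\epsilon\omega+\frac{Q-1}2+\mathbb Z$, let $\underline\nu_\epsilon$ be the least number satisfying the lower inequality of (3.1). Let $\overline\nu_\epsilon$ be the greatest number satisfying the upper one. The assumption on $a,b$ gives $\underline\nu_\epsilon<1$ and $\overline\nu_\epsilon>-1$. Hence $N_\epsilon=\overline\nu_\epsilon-\underline\nu_\epsilon+1$, and the integer $g=1-\underline\nu_+-\underline\nu_-$ satisfies $0\le g\le N_++N_-$. Put

$$d=N_+-Q,\qquad m=N_--N_++Q-1,$$

$$a_\epsilon=\overline\nu_\epsilon-\rho_\epsilon\in(a-1,a],\qquad b_\epsilon=-\underline\nu_\epsilon-\rho_\epsilon\in(b-1,b].$$

The numbers $\theta^\uparrow=a_--a_+$ and $\theta^\downarrow=b_--b_+$ lie in $(-1,1)$, and

$$\theta^\uparrow+\theta^\downarrow=m+1-Q/\xi .$$

It follows that $m\ge-2$. If $m=-1$, at least one of $\theta^\uparrow,\theta^\downarrow$ is non-positive. If $m=-2$, both are. So we can choose $\delta^\uparrow,\delta^\downarrow\in\{0,1\}$ with $\delta^\uparrow+\delta^\downarrow=\max(0,-m)$, taking the value $1$ only when the corresponding $\theta$ is non-positive.

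A *cycle* is a sequence of Laurent polynomials $L_n(X_1,\dots,X_l|B_1,\dots,B_n)$, antisymmetric in $X$ and symmetric in $B$, such that

$$L_n(X_1,\dots,X_{l-1},B|B_1,\dots,B_{n-2},B,-B)=B^g\prod_{p<l}(B^2-X_p^2)\,L_{n-2}. \tag{5.1}$$

This is the recurrence of [10–12] in a different normalization. A cycle is *admissible* if each monomial $\prod X_p^{k_p}\prod B_j^{d_j}$ of each $L_n$ satisfies

$$\begin{gathered}-\delta^\downarrow\le k_p\le n+m-1+\delta^\uparrow,\qquad 0\le d_j\le d,\\ \text{all }d_j\le d-1\text{ if some }k_p=n+m,\qquad \text{all }d_j\ge1\text{ if some }k_p=-1.\end{gathered} \tag{5.2}$$

Put $k_0=\underline\nu_--\underline\nu_+-Q+1$ and $d_0=\underline\nu_++\frac{Q-1}2$. For $\zeta\in\mathbb C$ define

$$\mathcal L_n(\sigma|\beta)=\mathcal N_n\,e^{(k_0-2\zeta-l)\sum\sigma_p+(d_0+\zeta)\sum\beta_j}\,L_n(-ie^{\sigma}|e^{\beta}). \tag{5.3}$$

A shift of one $\beta_j$ by $2\pi i$ multiplies $\mathcal L_n$ by $e^{2\pi i(\omega+\zeta)}$. A shift of one $\sigma_p$ by $2\pi i$ multiplies it by $e^{-4\pi i(\omega+\zeta)}$.

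Since $k_0+2d_0+g=1$, the recurrence (5.1) becomes

$$\mathcal L_n(\sigma_1,\dots,\sigma_{l-1},\beta+h|\beta_1,\dots,\beta_{n-2},\beta,\beta+i\pi)=\gamma_l\prod_{p<l}\cosh(\sigma_p-\beta)\,\mathcal L_{n-2}. \tag{5.4}$$

The constants $\mathcal N_n$ are chosen successively so that $\gamma_l$ has the value fixed in Appendix 2. They are entire functions of $\zeta$ without zeros.

### 5.2. The integrals

Let $J=\{j_1<\dots<j_l\}$ be the set of positions of the indices $-$. The component $J$ of $\Psi_\zeta[L]_n$ is

$$\begin{aligned}\prod_{j<k}G(\beta_j-\beta_k)\int&\mathcal L_n(\sigma|\beta)\prod_{p<p'}[\sigma_p-\sigma_{p'}+i\pi]\\&\times\prod_{p}\Big\{\psi(\sigma_p-\beta_{j_p})\prod_{j<j_p}\varphi(\sigma_p-\beta_j-i\pi)\prod_{j>j_p}\varphi(\sigma_p-\beta_j+i\pi)\,d\sigma_p\Big\}.\end{aligned} \tag{5.5}$$

Each contour runs from $-\infty$ to $+\infty$, below the ascending poles and above the descending ones. For distinct real $\beta_j$ it is the real line together with small circles around the points $\beta_j\pm h$.

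The kernel is that of the free field traces [1,5]. In those traces $\mathcal L_n$ is $\prod_{p<p'}\sinh(\sigma_p-\sigma_{p'})$ times exponentials and the factors produced by insertions. The use of a general polynomial follows [4,14,15].

**Proposition 4.** *Let $L$ be admissible. For $|\operatorname{Re}\zeta|<1/2\xi$ the integrals (5.5) converge, are holomorphic in $\zeta$, and form a solution with index $\omega+\zeta$. The growth exponents of the $n$-th member are at most $a+C_n|\zeta|$ and $b+C_n|\zeta|$, locally uniformly in $\zeta$.*

*Proof.* The axioms are checked in Appendix 2. Here we prove the estimates, first for $\zeta=0$.

Take one monomial of $L_n$ and put

$$\theta_p=\theta^\uparrow+k_p-(n+m-1),\qquad \theta'_p=\theta^\downarrow-k_p .$$

By (5.2), all these numbers are at most $1$. By antisymmetry the $k_p$ are distinct, so at most one $\theta_p$ and at most one $\theta'_p$ is positive.

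Use the bound $|[\sigma-\sigma'+i\pi]|\le Ce^{(|\operatorname{Re}\sigma|+|\operatorname{Re}\sigma'|)/\xi}$. The integral is then majorized by a product of one-dimensional integrals. With $x=\operatorname{Re}\sigma_p$, their integrands are

$$C\exp\Big\{(k_0-l+k_p)x+\frac{(l-1)|x|}\xi-s\sum_j|x-\beta_j|\Big\}.$$

Let $\beta_n=t\to+\infty$ with the other rapidities fixed. This expression is at most $Ce^{-st}$ times

$$e^{(\theta'_p-2s)|x|}\quad(x\le0),\qquad e^{\theta_px}\quad(0\le x\le t),\qquad e^{\theta_pt+(\theta_p-2s)(x-t)}\quad(x\ge t).$$

Since $2s=1+1/\xi$, the integrals converge. Including the factors $G$ and the dependence of the monomial on $\beta_n$, the growth exponent is at most

$$a_+-(d-d_n)+\max(0,\theta_1,\dots,\theta_l).$$

If no $k_p$ equals $n+m$, this is at most $\max(a_+,a_-)\le a$. Otherwise $d_n\le d-1$, and it is at most $a_-\le a$.

In the same way, the exponent for $t\to-\infty$ is at most $b_+-d_n+\max(0,\theta'_1,\dots,\theta'_l)\le b$. A non-zero $\zeta$ changes $\theta_p$ and $\theta'_p$ by $\mp2\operatorname{Re}\zeta$, and $d_0$ by $\zeta$. This gives the remaining assertions. ∎

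## 6. Construction of cycles

The cycles will be obtained by interpolating free fermion form-factors. The comparison with free fermions goes back to [10]. Write $x=(x_1,\dots,x_{l+Q})$, $y=(y_1,\dots,y_l)$, and

$$\Delta(x)=\prod_{i<i'}(x_{i'}-x_i),\qquad \Pi(x|y)=\frac{\prod_{p<p'}(y_p+y_{p'})\prod_{i,p}(x_i+y_p)}{\Delta(x)} .$$

**Proposition 5.** *Let $P(x|y)$ be a polynomial, antisymmetric in $x$ and in $y$, of degree less than $N_+$ in each $x_i$ and less than $N_-$ in each $y_p$. There is an admissible cycle that vanishes for $n<Q+2l$ and satisfies*

$$L_{Q+2l}(y|x,y)=P(x|y)\,\Pi(x|y).$$

*Proof for $m\le0$.* This case uses only the integers $Q,N_\pm,g,\delta^\uparrow,\delta^\downarrow$. By linearity take $P=\det(x_i^\mu)\det(y_p^{\mu'})$, where $\mu$ and $\mu'$ run over given sets of exponents.

Write $g=g_++g_-$ with $0\le g_\pm\le N_\pm$, and put

$$w(x,y)=(-1)^Q\frac{(-x)^{g_+}y^{g_-}}{x+y}.$$

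For every number $l$ of variables $y$, define

$$f_l(x|y)=\pm\det\begin{pmatrix}0&y_p^{\mu'}\\ x_i^{\mu}&w(x_i,y_p)\end{pmatrix}.$$

These determinants vanish below the level of $P$. With a suitable common sign they equal $P$ at that level. The residue of $f_l$ at $x_{l+Q}=-y_l$ is $(-1)^Qy_l^gf_{l-1}$.

The product $V_l=f_l\Pi$ is a polynomial, symmetric in $x$ and antisymmetric in $y$. It vanishes when $y_p=-y_{p'}$. At $y_l=B$, $x_{l+Q}=-B$, the residue formula gives

$$V_l=B^g\prod_{p<l}(B^2-y_p^2)\,V_{l-1}. \tag{6.1}$$

For an $l$-element set $J\subset\{1,\dots,n\}$, let $V_J$ be the value of $V_l$ when $y$ consists of the $B_j$ with $j\in J$, and $x$ consists of the others. Set

$$L_n=\sum_JV_J\det\big(\ell_{j_p}(X_{p'})\big),\qquad \ell_j(X)=\Big(\frac{B_j}X\Big)^{\delta^\downarrow}\prod_{i\ne j}\frac{X-B_i}{B_j-B_i}.$$

Then $L_n(y|x,y)=V_l$, and the powers of $X_p$ lie in the range (5.2), which has length $n$.

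The sum is symmetric in $B$. Its poles at $B_i=B_j$ are at most simple, because $V_J$ vanishes there if $i,j\in J$. A symmetric function cannot have such a pole, so $L_n$ is polynomial in $B$.

Both sides of (5.1) are determined by their values when each $X_p$ is one of the $n$ points $B_1,\dots,B_{n-2},B,-B$. If some $X_p=\pm B$, both sides vanish. Otherwise they agree by (6.1).

It remains to check the degrees in $B$. Let $B_n\to\infty$.

- If $n\notin J$, then $V_J=O(B_n^d)$. The coefficients of $\ell_j$, $j\ne n$, are bounded, and the highest one is $O(B_n^{-1})$.
- If $n\in J$, then $V_J\ell_n=O(B_n^{N_--1+\delta^\downarrow})=O(B_n^{d-\delta^\uparrow})$.

Finally let $B_n\to0$ with $\delta^\downarrow=1$. Then $\ell_n=O(B_n)$, and the lowest coefficient of every other $\ell_j$ is $O(B_n)$. Together these estimates give (5.2).

*Proof for $m>0$.* Apply the previous case to the integers $(Q+m,\,N_++m,\,N_--m,\,g)$. For these the parameter $m$ is zero and $d$ is unchanged. In the resulting cycle, set $m$ of the variables $B$ equal to distinct constants $Y_1,\dots,Y_m$. The recurrence (5.1) survives, and we obtain an admissible cycle for the original data.

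Let $P_0=\det(x_i^\mu)\det(y_p^{\mu'})$, with $\mu<N_+$ and $\mu'<N_--m$. As the auxiliary polynomial take $\det(y_p^{\mu'})$ times the determinant of the functions

$$1,\ x,\ \dots,\ x^{m-1},\ \ x^\mu\prod_k(x-Y_k)$$

at $l+Q+m$ points. After the substitution, the cycle corresponds, up to sign, to

$$P=P_0\prod_{k,p}(y_p+Y_k).$$

These products span all the required $P$. Indeed, $P/\Delta(y)$ is a polynomial of degree at most $N_--l$ in the elementary symmetric functions of $y$. The quotients $P_0/\Delta(y)$ supply all degrees up to $N_--m-l$. This number is positive, since $P\ne0$ requires $l\le N_+-Q$. The products $\prod_p(y_p+Y)$ span the polynomials of degree at most one. ∎

## 7. Proof of the Theorem

Take subsets $E_\pm\subset I_\pm$ with $\#E_+-\#E_-=Q$. Apply Proposition 5 to

$$P=\det\big(x_i^{\nu-\underline\nu_+}\big)_{\nu\in E_+}\ \det\big(y_p^{\nu-\underline\nu_-}\big)_{\nu\in E_-}.$$

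Conditions (5.1) and (5.2) respect the grading, so the cycle can be taken homogeneous. We have $\deg\Pi=l^2-Q(Q-1)/2$. By (5.3), the spin of its integral is therefore

$$\sum_{\nu\in E_+}\nu+\sum_{\nu\in E_-}\nu+Q\zeta. \tag{7.1}$$

The number of these cycles is the right side of (4.6).

**Independence for some $\zeta$.** We use a triangular asymptotic argument of the kind employed in [15]. It suffices to treat the cycles that begin at a given level $l$, and to look at that level.

Let the $\beta_j$ be real and distinct, and let $\zeta=iT$ with $T\to+\infty$. The factor $e^{-2iT\sigma_p}$ has modulus $1$ on the real line and $e^{\pm\pi T}$ at $\beta_j\pm h$. So the leading terms of (5.5) are the residues at $\sigma_p=\beta_{i_p}+h$, where $i_p\le j_p$ and the $i_p$ are distinct.

After division by $\mathcal N_ne^{iT\sum\beta_j+\pi lT}$, the component $J$ equals

$$\sum_{J'}A_{JJ'}(\beta)\,e^{-2iT\sum_{j\in J'}\beta_j}\,L_n(B_{J'}|B)+O(e^{-\pi T}).$$

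Here $B_j=e^{\beta_j}$, $B_{J'}=(B_j)_{j\in J'}$, and the matrix $A$ does not depend on $T$. It is triangular when the subsets are ordered by the sum of their elements. Its diagonal entries are products of non-zero factors, so $A$ is invertible.

The functions $L_n(y|x,y)=P\,\Pi$ are linearly independent, and finitely many real points suffice to separate them. Hence the integrals are independent for large $T$. Some square matrix of their values therefore has a determinant that is holomorphic in the strip $|\operatorname{Re}\zeta|<1/2\xi$ and not identically zero.

**Passage to $\zeta=0$.** Work with the cycles of one spin at a time. If the integrals are dependent at $\zeta=0$, change the basis so that one of them vanishes there, and divide it by $\zeta$. This lowers the order of the zero of the determinant by one. After finitely many steps we obtain holomorphic families that are independent at $\zeta=0$.

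Their values at $\zeta=0$ satisfy A1–A4 with index $\omega$. Apply Cauchy's formula on arbitrarily small circles in $\zeta$. By Proposition 4, these values have type $(a,b)$.

**Comparison with the upper bound.** We have found as many independent elements of $\mathcal T(a,b)$ as (4.6) allows. They form a basis, and (7.1) gives part 1. Both inequalities in (4.6) must be equalities, which gives part 3.

The first assertion of part 2 holds by construction. As $a,b,\omega$ vary, the integers $N_\pm,g,\delta^\uparrow,\delta^\downarrow$ take countably many values. For each set of values, the integrals depend analytically on $\underline\nu_+$ in a strip, and they are dependent only on a discrete subset of it. This proves the second assertion. ∎

## 8. Conclusion

The form-factor equations of the repulsive sine-Gordon model have no solutions beyond the integrals (5.5), their limits, and the series described in Sec. 3. The coupling enters the count only through the endpoints of the intervals (3.1). Neither rational $\xi$ nor resonant values of $\omega$, such as the local case $\omega=0$, change it.

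Several questions are left open. The exceptional set of indices has not been determined. We have not shown that the particular insertions $\Lambda_m(\alpha)$ of [1] generate all the cycles needed. The attractive regime is not covered, since (4.2) and the analysis of the contours use $\xi>1$. Nothing is claimed about the convergence of the series for correlation functions.

## Appendix 1

**Lemma.** *Let the vector function $f$ be holomorphic for $\operatorname{Re}z\ge0$, $|\operatorname{Im}z|\le4\pi$, with $\|f\|\le Ce^{\mu\operatorname{Re}z}$. Suppose that*

$$f(z+2\pi i)=(U+E(z))f(z),\qquad \|E(z)\|\le Ce^{-\delta\operatorname{Re}z},$$

*where $U$ is diagonal and unitary and $\delta>0$. Then there is a vector $v$ with $Uv=e^{2\pi i\mu}v$ such that*

$$\|e^{-\mu z}f(z)-v\|\le C'e^{-\delta'\operatorname{Re}z}\qquad(\operatorname{Re}z\ge1,\ |\operatorname{Im}z|\le2\pi).$$

*The positive constants $C',\delta'$ depend only on $C,\delta,U,\mu$.*

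*Proof.* Consider a component $f_k$, and write $U_{kk}=e^{2\pi i(\mu-\eta)}$ with $0\le\eta<1$. Let $z=x+iy$. The function $\chi=e^{-(\mu-\eta)z}f_k$ satisfies

$$\chi=O(e^{\eta x}),\qquad \chi(z+2\pi i)-\chi(z)=O(e^{(\eta-\delta)x}).$$

Integrate $\chi(w)/(e^{w-z}-1)$ around the half-strip $\operatorname{Re}w\ge0$, $|\operatorname{Im}w-y|\le\pi$. This gives

$$2\pi i\,\chi(z)=\int_0^\infty\frac{\chi(t+iy+i\pi)-\chi(t+iy-i\pi)}{1+e^{t-x}}\,dt+\int_{iy-i\pi}^{iy+i\pi}\frac{\chi(w)\,dw}{1-e^{w-z}} .$$

If $\eta>0$, the right side is $O(e^{(\eta-\delta')x})$ for any $\delta'<\min(\eta,\delta)$, and we take $v_k=0$. If $\eta=0$, it converges exponentially as $x\to\infty$. The limit does not depend on $y$, because $\chi$ is bounded and holomorphic. ∎

## Appendix 2

We check A1–A4 for (5.5). Calculations of this kind are well known [4,7,8,14]; they are included to cover all admissible cycles and all $\xi>1$. We write $\omega$ for $\omega+\zeta$.

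**Axiom A2.** For generic rapidities all the variables can be put on one contour. Use (2.2) to extract the symmetric factor $\prod_{p,j}\psi(\sigma_p-\beta_j)$. Let $\beta=\beta_j-\beta_{j+1}$. The factors $G$ supply $S(\beta)$, which settles the case $j,j+1\notin J$.

If exactly one of these positions is in $J$, the non-symmetric factors are $w_{-+}=[\sigma-\beta_{j+1}-h]$ and $w_{+-}=-[\sigma-\beta_j+h]$. The addition formula gives the required identity

$$[i\pi-\beta]\,w_{\mp\pm}(\beta_{j+1},\beta_j)=[\beta]\,w_{\pm\mp}(\beta_j,\beta_{j+1})+[i\pi]\,w_{\mp\pm}(\beta_j,\beta_{j+1}).$$

If both positions are in $J$, use

$$[\sigma-\beta_{j+1}-h][\sigma'-\beta_j+h]-[\sigma-\beta_j-h][\sigma'-\beta_{j+1}+h]=-[\beta][\sigma-\sigma'-i\pi].$$

After multiplication by $[\sigma-\sigma'+i\pi]$ this is symmetric in $\sigma,\sigma'$. It integrates to zero against the antisymmetric function $\mathcal L_n$.

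**Axiom A3.** Shift $\beta_n$ by $2\pi i$. Each factor $\varphi(\sigma_p-\beta_n+i\pi)$ becomes $\varphi(\sigma_p-\beta_n-i\pi)$, and $G(\beta_j-\beta_n)$ becomes $G(\beta_n-\beta_j)$. If $n\notin J$, this is A3.

If $n\in J$, shift $\sigma_l$ by $2\pi i$ as well. Then $\varphi(\sigma_l-\beta_j-i\pi)$ becomes $\varphi(\sigma_l-\beta_j+i\pi)$, and $[\sigma_p-\sigma_l+i\pi]$ becomes $-[\sigma_l-\sigma_p+i\pi]$. The signs cancel against the cyclic permutation of the arguments of $\mathcal L_n$. The total phase is $e^{-2\pi i\omega}$, as required.

**Axiom A1.** Extend the labels by $\beta_{j+n}=\beta_j+2\pi i$. In the variable $\sigma_p$:

- the ascending poles are $\beta_k-h+i\pi\Gamma$, for $j_p\le k<j_p+n$;
- the descending poles are $\beta_j+h-i\pi\Gamma$, for $j_p-n<j\le j_p$.

A pinch requires $\beta_k-\beta_j\in i\pi(1-\Gamma)$. On $\mathcal D_n$ we have $\operatorname{Im}(\beta_k-\beta_j)\ge0$. Since $\xi>1$, only $\beta_k-\beta_j=i\pi$ remains.

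By A2 it suffices to examine adjacent variables, with $\beta_k=\beta$ and $\beta_{k+1}\to\beta+i\pi$. There are two kinds of pinch:

- an *inner* one at $\sigma_p=\beta+h$, if $j_p\in\{k,k+1\}$;
- an *outer* one, at $\sigma_p=\beta-h$ if $j_p\le k$, and at $\sigma_p=\beta+3h$ if $j_p\ge k+1$.

Move the contours across the poles of the $\beta_k$ factors at these points. The remaining integrals are regular, and each residue has a simple pole in $\beta_{k+1}$.

A term with two residues of the same kind vanishes, by the antisymmetry and quasi-periodicity of $\mathcal L_n$. A term with one residue of each kind vanishes because of the factor $[\sigma_p-\sigma_{p'}+i\pi]$. So the pole of (5.5) is at most simple.

At a fixed distance from the collisions of poles, each contour is a horizontal line with a bounded number of small circles. The estimates of Sec. 5.2 then give the exponential bound. The maximum principle on small discs extends it to the rest of $\mathcal D_n$.

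**Axiom A4.** Since the pole is simple, the coefficients of $\mathcal L_n$ may be frozen at $\beta_{k+1}=\beta+i\pi$. We first compute the inner residue.

If exactly one of $k,k+1$ is in $J$, the factors $w_{-+}$ and $w_{+-}$ both equal $-[i\pi]$ at the pinch. This produces the vector $\Omega$.

If both are in $J$, either variable can be pinched. In each case the other variable $\sigma$ acquires the same factor $[i\pi][\sigma-\beta+h][\sigma-\beta-3h]$. The two contributions cancel by antisymmetry.

The factors containing another rapidity $\beta_j$ combine into $G(x)G(x-i\pi)\varphi(x+h)=1$. Here $x=\beta_j-\beta$ for $j<k$, and $x=\beta+i\pi-\beta_j$ for $j>k+1$.

By (2.2), the factors containing another integration variable combine into $\pm c/(i\cosh(\sigma_p-\beta))$. The minus sign occurs for $j_p>k+1$. These signs disappear when the pinched variable is moved to the last place in $\mathcal L_n$.

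Thus $i$ times the inner residue is $c'\,\Omega$, placed in the positions $k,k+1$, tensored with the $(n-2)$-particle integral of

$$\mathcal L_n(\sigma_1,\dots,\sigma_{l-1},\beta+h)\prod_{p<l}\frac c{i\cosh(\sigma_p-\beta)} .$$

The constant $c'$ depends only on $\xi$. Up to a numerical factor it is the product of $G(-i\pi)$, $[i\pi]$ and the residues of $\psi$ at $\pm h$, so it is non-zero. Choose $\gamma_l=(i/c)^{l-1}/c'$ in (5.4). The last integral, multiplied by $c'$, is then $F_{n-2}$.

Now take $k=n-1$. By (5.4), $\mathcal L_n$ vanishes when one argument is $\beta+h$ and another is $\beta-h$. We can therefore write $\mathcal L_n=\mathcal L^{\rm in}+\mathcal L^{\rm out}$, where $\mathcal L^{\rm in}$ vanishes if any argument is $\beta-h$, and $\mathcal L^{\rm out}$ vanishes if any argument is $\beta+h$. Explicitly, $\mathcal L^{\rm in}$ is the wedge product of $\mathcal L_n(\,\cdot\,,\beta+h)$ with a function equal to $1$ at $\beta+h$ and to $0$ at $\beta-h$. This function is taken from the span of the same exponentials.

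The part $\mathcal L^{\rm in}$ has only the inner pinch and gives the first term of A4.

The proofs of A2 and A3 remain valid with frozen coefficients. They express the integral of $\mathcal L^{\rm out}$ as

$$\tau\,\check S_{n-1}(\beta-\beta_{n-2})\cdots\check S_2(\beta-\beta_1)$$

applied to the integral at $(\beta_n-2\pi i,\beta,\beta_1,\dots,\beta_{n-2})$. In that integral only the inner pinch, at $\beta-h$, contributes. By (5.4) with $\beta$ replaced by $\beta-i\pi$, its polar part is

$$\frac{\Omega\otimes F_{n-2}}{i(\beta-\beta_n+i\pi)} .$$

This gives the second term of A4. ∎

## References

1. S. Lukyanov, *Free field representation for massive integrable models*, Commun. Math. Phys. 167 (1995) 183; hep-th/9307196.
2. A. B. Zamolodchikov, Commun. Math. Phys. 55 (1977) 183.
3. M. Karowski and P. Weisz, Nucl. Phys. B139 (1978) 455.
4. F. A. Smirnov, *Form Factors in Completely Integrable Models of Quantum Field Theory*, World Scientific (1992).
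5. S. Lukyanov, Mod. Phys. Lett. A12 (1997) 2543.
6. S. Lukyanov and A. Zamolodchikov, *Form factors of soliton-creating operators in the sine-Gordon model*, hep-th/0102079.
7. H. Babujian, A. Fring, M. Karowski and A. Zapletal, *Exact form factors in integrable quantum field theories: the sine-Gordon model*, hep-th/9805185.
8. K. K. Kozlowski and A. Simon, *Form factors of field exponentials in the 1+1 dimensional Sine-Gordon model*, arXiv:2608.14365.
9. J. L. Cardy and G. Mussardo, Nucl. Phys. B340 (1990) 387; A. Koubek, Nucl. Phys. B435 (1995) 703.
10. F. A. Smirnov, *Counting the local fields in SG theory*, Nucl. Phys. B453 (1995) 807.
11. O. Babelon, D. Bernard and F. A. Smirnov, Commun. Math. Phys. 186 (1997) 601.
12. M. Jimbo, T. Miwa and F. Smirnov, *Fermionic structure in the sine-Gordon model: form factors and null-vectors*, arXiv:1105.6209.
13. A. Nakayashiki and Y. Takeyama, math-ph/0105040; A. Nakayashiki, Commun. Math. Phys. 245 (2004) 279; M. Jimbo, T. Miwa, E. Mukhin and Y. Takeyama, Commun. Math. Phys. 245 (2004) 551.
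14. M. Jimbo, T. Miwa and Y. Takeyama, *Counting minimal form factors of the restricted sine-Gordon model*, math-ph/0303059.
15. V. Tarasov and A. Varchenko, Invent. Math. 128 (1997) 501; A. Nakayashiki, S. Pakuliak and V. Tarasov, q-alg/9712002.
16. V. Tarasov, *Completeness of the hypergeometric solutions of the qKZ equation at level zero*, math/9811048; T. Miwa and Y. Takeyama, math/9812096.
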